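\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{E}}
\newcommand{\Aw}{\mathcal{A}_{\mathrm{w}}}
\newcommand{\Hw}{H_{\mathrm{w}}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Uniform global attractors beyond normal forces]
{Uniform global attractors for the 3D Navier-Stokes equations beyond normal forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

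\begin{abstract}
Cheskidov and Lu proved that the weak uniform global attractor of the 3D Navier-Stokes equations is strong and strongly compact when the force is normal and the complete trajectories are strongly continuous. We require normality only of the part of the force whose amplitude at frequency $\lambda$ exceeds $\lambda^\alpha$, for some $\alpha<3$. For such forces the attractor is strong and strongly compact if and only if the complete trajectories are strongly continuous and the bounded solution of the Stokes system has precompact range. This criterion is false for every $\alpha\ge3$. It holds for all translation bounded sums of a normal force and a force in $L^p_{\bb}(\R;W^{-s,p})$, $2\le p\le\infty$, exactly when $s<3-4/p$. We also prove that the attractor consists of Leray-Hopf solutions for a class of forces containing $L^r_{\bb}(\R;V')$, $r>2$, with no translation compactness assumption.
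\end{abstract}

\maketitle

\section{Introduction}

The weak global attractor of the 3D Navier-Stokes equations (NSE) was introduced by Foias and Temam \cite{FT87}. For a time-independent force, the works of Ball \cite{B97}, Rosa \cite{R06}, Cheskidov and Foias \cite{CF06}, and Cheskidov \cite{C09} led to the conclusion that it is a strongly compact strong attractor once the solutions on it are strongly continuous. A time-dependent force brings a second obstruction to compactness, since it can inject a fixed amount of energy into higher and higher frequencies in shorter and shorter times. This paper is concerned with that obstruction.

Chepyzhov and Vishik \cite{CV02} worked with translation compact forces. Cheskidov and Lu \cite{CL14} constructed the weak uniform global attractor $\Aw$ for every force $f$ that is translation bounded in $L^2_\loc(\R;V')$, and described it by the complete trajectories of the closure $\bar\Dc$ of the system of Leray-Hopf solutions. They proved that $\Aw$ is a strongly compact strong attractor if $f$ is normal in the sense of \cite{LWZ05} and
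\begin{itemize}
\item[(C)] every complete trajectory of $\bar\Dc$ is strongly continuous.
\end{itemize}
Under the same two assumptions, Lu \cite{Lu18} obtained a strongly compact strong trajectory attractor. We know of no weaker assumption on the force in the literature on the 3D problem. In two dimensions normality has been relaxed to weak normality, see Ma, Zhong, and Song \cite{MZS09} and Zelik \cite{Z15}. Recently Feng \cite[Theorem 1.3(iii)]{F26} characterized the existence of a compact attractor in $H^1$ for the damped planar NSE, with forces in $L^1_\bb(\R;H^1)$, by the compactness of Stokes averages of the force. The analogous condition here is
\begin{itemize}
\item[(S)] the function $z_f(t)=\int_{-\infty}^te^{-\nu(t-\tau)A}f(\tau)\,d\tau$ has precompact range in $H$.
\end{itemize}

Our goal is to find out when (C) and (S) characterize the strong compact attractor in three dimensions, where the energy does not control the nonlinear term. We call a force $\alpha$-normal if it becomes weakly normal after the amplitude of its Littlewood-Paley piece at each frequency $\lambda$ is reduced by $\lambda^\alpha$ (Definition \ref{d:alpha}). The main result, Theorem \ref{t:main}, states that for an $\alpha$-normal force with $\alpha<3$,
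\begin{equation}\label{criterion}
\Aw\text{ is a strongly compact strong attractor}\iff\text{(C) and (S) hold.}
\end{equation}
Normal and weakly normal forces are $\alpha$-normal and satisfy (S), so this contains the results of \cite{CL14,Lu18} mentioned above. The range $\alpha<3$ is exact: we construct a $3$-normal force for which (C) and (S) hold and $\Aw$ is not strongly compact. In Sobolev terms, one may add to a normal force any translation bounded force in $L^p_\bb(\R;W^{-s,p})$ if and only if $s<3-4/p$. For finite $p$ this goes beyond the scaling-critical exponent $s=3-5/p$.

The method also gives information on the structure of $\Aw$. It was left open in \cite[Remark 5.5]{CL14} whether the trajectories of $\bar\Dc$ are Leray-Hopf solutions. This is known for translation compact forces \cite{CV02}, \cite[Lemma 6.1]{CL14}, but in general the work of the force is a product of two weakly convergent sequences. Theorem \ref{t:LH} gives a positive answer under a uniform integrability condition, which holds for every $f\in L^r_\bb(\R;V')$ with $r>2$. Neither (C) nor (S) is needed for it.

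The plan of the paper is the following. Section \ref{s:ES} recalls the results of \cite{CL14} and introduces $\alpha$-normal forces.

Section \ref{s:trunc} contains the main estimate. We test the equation for each Littlewood-Paley piece of the velocity with its truncation at a level slightly below its frequency. Truncated test functions are classical for parabolic equations with $L^1$ data \cite{BM92}, the commutator estimate is of DiPerna-Lions type \cite{DL89}, and the comparison of amplitude with frequency underlies the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS14}. In Section \ref{s:attr} we deduce the theorems on the attractor.

In Section \ref{s:opt} we show that both implications in \eqref{criterion} fail for general translation bounded forces. The examples are $2\frac12$-dimensional flows (cf.\ \cite{BD23}), cut off slowly in the third variable (cf.\ \cite{CG10}). In the first one a large flow is driven by the averaged flux of small waves, as in one step of convex integration \cite{DS13}. Section \ref{s:OP} lists what remains open.

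\section{Evolutionary system}\label{s:ES}

\subsection{Leray-Hopf solutions}
Let $\Omega=\R^3/(2\pi\mathbb Z)^3$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p(\Omega)$-norm, and $(\cdot,\cdot)$ for the $L^2$-inner product. Let $H$ and $V$ be the spaces of divergence-free fields with zero mean in $L^2$ and $H^1$, with norms $\|u\|_2$ and $\|\nabla u\|_2$, and let $\Hw$ be $H$ with the weak topology. Let $P$ be the Leray projector, $A=-\Delta$, and $B(u,v)=P(u\cdot\nabla v)$. For a fixed $\nu>0$ the NSE read
\begin{equation}\label{NSE}
\partial_tu+\nu Au+B(u,u)=g .
\end{equation}
A weak solution on $[T,\infty)$ is a function $u\in C([T,\infty);\Hw)\cap L^2_\loc([T,\infty);V)$ that satisfies \eqref{NSE} in $V'$. It is a Leray-Hopf solution if, for a.e.\ $t_0\ge T$,
\begin{equation}\label{EI}
\|u(t)\|_2^2\le\|u(t_0)\|_2^2+2\int_{t_0}^t\big(\langle g,u\rangle-\nu\|\nabla u\|_2^2\big)\,d\tau,
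\qquad\forall\,t\ge t_0 .
\end{equation}
Such a time $t_0$ will be called good.

For a Banach space $Y$, let $L^p_\bb(\R;Y)$ be the space with the norm $\sup_t\|\cdot\|_{L^p(t,t+1;Y)}$. Fix a translation bounded force, that is, $f\in L^2_\bb(\R;V')$. Put $\Sigma=\{f(\cdot+h):h\in\R\}$, and let $\Sigma_{\mathrm w}$ be the weak closure of $\Sigma$ in $L^2_\loc(\R;V')$. As in \cite{CL14}, $X$ is a closed absorbing ball in $H$. We take it so large that a Leray-Hopf solution with a force in $\Sigma$ that vanishes at a good time stays in $X$ afterwards.

The evolutionary system $\Dc$ is defined by letting $\Dc([T,\infty))$ be the set of $X$-valued Leray-Hopf solutions on $[T,\infty)$ with forces in $\Sigma$. The closure of this set in $C([T,\infty);\Hw)$ is $\bar\Dc([T,\infty))$. A complete trajectory of $\bar\Dc$ is a function on $\R$ whose restriction to every $[T,\infty)$ belongs to $\bar\Dc([T,\infty))$.

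For $g\in\Sigma_{\mathrm w}$ let $z_g(t)=\int_{-\infty}^te^{-\nu(t-\tau)A}g(\tau)\,d\tau$. This is the bounded solution of the Stokes system $\partial_tz+\nu Az=g$. It belongs to $C(\R;H)$ and satisfies \eqref{EI} with equality. The energy inequality gives
\begin{equation}\label{bound}
\|u(t)\|_2^2+\int_t^{t+1}\|\nabla u\|_2^2\,d\tau\le C
\end{equation}
for all trajectories $u$ of $\Dc$, and for $u=z_g$, with $C$ independent of $u$ and $t$.

By a \emph{long-time sequence} we mean a sequence $u^n\in\Dc([T_n,\infty))$, with forces $g^n\in\Sigma$, such that $T_n\to-\infty$. The system $\Dc$ is asymptotically compact if $\{u^n(0)\}$ is precompact in $H$ for every long-time sequence. The weak (strong) uniform global attractor is the minimal weakly (strongly) closed set that attracts $\Dc([0,\infty))$ uniformly in the weak (strong) metric of $X$.

\begin{theorem}[{\cite[Theorems 3.6, 4.4, 5.8, 5.10]{CL14}, \cite[Main Theorem 2]{Lu18}}]\label{t:known}
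Let $f$ be translation bounded. Then
\begin{itemize}
\item[1.] The weak uniform global attractor $\Aw$ exists and is the set of values of the complete trajectories of $\bar\Dc$. Their restrictions to $[0,\infty)$ form the trajectory attractor $\mathfrak A$.
\item[2.] If $\Dc$ is asymptotically compact, then $\Aw$ is a strongly compact strong attractor, and $\mathfrak A$ is compact in $C([0,\infty);H)$ and uniformly attracts $\Dc([0,\infty))$ in $L^\infty_\loc((0,\infty);H)$.
\end{itemize}
\end{theorem}

Conversely, a system with a strongly compact strong attractor is clearly asymptotically compact. The next lemma is \cite[Lemmas 5.4 and 5.7]{CL14} combined with a diagonal argument. The same compactness argument applies to the Stokes system.

\begin{lemma}\label{l:comp}
Every long-time sequence has a subsequence along which $g^n\to g\in\Sigma_{\mathrm w}$ weakly in $L^2_\loc(\R;V')$, and
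\[
u^n\to u,\qquad z_{g^n}\to z_g
\]
in $C([-T,T];\Hw)$ for every $T$, and strongly in $H$ at a.e.\ time. The limit $u$ is a complete trajectory of $\bar\Dc$ and a weak solution with the force $g$. Every complete trajectory of $\bar\Dc$ is such a limit.
\end{lemma}

\subsection{External forces}
Let $\lambda_q=2^q$. Choose a radial function $\varphi\in C_c^\infty(\{1/2<|\xi|<2\})$, $\varphi\ge0$, with $\sum_{q\in\mathbb Z}\varphi(\xi/\lambda_q)^2=1$ for $\xi\ne0$. Let $u_q=\Delta_qu$, where $\Delta_q$ has the symbol $\varphi(\xi/\lambda_q)$. For $u\in V$ and $g\in V'$,
\[
\|u\|_2^2=\sum_{q\ge0}\|u_q\|_2^2,\qquad
\|\nabla u\|_2^2=\sum_{q\ge0}\|\nabla u_q\|_2^2,\qquad
\langle g,u\rangle=\sum_{q\ge0}(g_q,u_q).
\]
We use Bernstein's inequalities and the standard $L^p$ bounds, $1\le p\le\infty$, for multipliers and the heat semigroup on an annulus \cite[Section 2.1]{BCD11}. They pass to $\Omega$ by periodization of the kernels. The norm of $W^{-s,p}$ is $\|(1-\Delta)^{-s/2}\cdot\|_p$.

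A force $f$ is normal if $\sup_t\int_t^{t+\delta}\|f\|_{V'}^2\,d\tau\to0$ as $\delta\to0$. It is weakly normal \cite{Z15} if for every $\epsilon>0$ there are $\delta>0$ and $f^\epsilon\in L^2_\bb(\R;V')$ with finite-dimensional range such that $\sup_t\int_t^{t+\delta}\|f-f^\epsilon\|_{V'}^2\,d\tau\le\epsilon$. Fourier tails are uniformly small on bounded subsets of a finite-dimensional space. Hence, for a weakly normal $f$ and every $\epsilon>0$, there are $Q$ and $\delta>0$ with
\begin{equation}\label{wn}
\sup_t\int_t^{t+\delta}\sum_{q>Q}\lambda_q^{-2}\|f_q\|_2^2\,d\tau\le\epsilon .
\end{equation}
We will impose this only on the excess of $|f_q|$ over $\lambda_q^\alpha$. Define
\[
e_Q[f](t)=\sum_{q>Q}\lambda_q^{-2}\int_\Omega\big(|f_q(x,t)|-\lambda_q^\alpha\big)_+^2\,dx ,
\]
and note that $e_Q[f]$ is nonincreasing in $Q$ and in $\alpha$.

\begin{definition}\label{d:alpha}
A translation bounded force $f$ is $\alpha$-normal if for every $\epsilon>0$ there are $Q$ and $\delta>0$ such that
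\[
\int_Ie_Q[f]\,dt\le\epsilon
\]
for all intervals $I$ of length at most $\delta$. It is strongly $\alpha$-normal if the same is true for all measurable sets $I$ of measure at most $\delta$ and diameter at most $1$.
\end{definition}

\begin{lemma}\label{l:classes}
Let $f$ be translation bounded.
\begin{itemize}
\item[1.] If $f$ is weakly normal, then it is $\alpha$-normal for every $\alpha$, and (S) holds.
\item[2.] If the translates of $\|f\|_{V'}^2$ are uniformly integrable on $(0,1)$, in particular if $f\in L^r_\bb(\R;V')$ with $r>2$, then $f$ is strongly $\alpha$-normal for every $\alpha$.
\item[3.] Let $g\in L^2_\bb(\R;V')\cap L^p_\bb(\R;W^{-s,p})$, where $2\le p\le\infty$ and $s<3-4/p$. If $f$ is as in 1 (as in 2), then $f+g$ is $\alpha$-normal (strongly $\alpha$-normal) for some $\alpha<3$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $e_Q[f]\le\sum_{q>Q}\lambda_q^{-2}\|f_q\|_2^2\le C\|f\|_{V'}^2$, which gives the normality assertions in 1 and 2. The energy estimate for $\Delta_qz_f$ yields
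\[
\|\Delta_qz_f(t)\|_2^2\le C\int_{-\infty}^te^{-c\lambda_q^2(t-\tau)}\lambda_q^{-2}\|f_q(\tau)\|_2^2\,d\tau .
\]
Split the integral at $t-\delta$. By \eqref{wn}, the sum over $q>Q$ is at most $C\epsilon+Ce^{-c\lambda_Q^2\delta}$ for all $t$ and all large $Q$. This proves (S).

For 3, note that $(|f_q+g_q|-\lambda_q^\alpha)_+\le|f_q|+(|g_q|-\lambda_q^\alpha)_+$. So it suffices to show that $\sup_t\int_t^{t+1}e_Q[g]\,d\tau\to0$ as $Q\to\infty$. If $p<\infty$, then $(|g_q|-\lambda_q^\alpha)_+^2\le\lambda_q^{-\alpha(p-2)}|g_q|^p$, and hence
\[
\int_t^{t+1}e_Q[g]\,d\tau\le C\sum_{q>Q}\lambda_q^{sp-2-\alpha(p-2)} .
\]
The exponent is negative for $\alpha$ close to $3$. If $p=\infty$ and $s<\alpha<3$, then $e_Q[g]=0$ for large $Q$.
\end{proof}

\begin{remark}
For $0<\beta<4$ consider
\[
f(x,t)=\sum_{n\ge1}\lambda_n^{1+\beta/2}\,\mathbf 1_{[n,\,n+\lambda_n^{-\beta}]}(t)\,(0,\sin\lambda_nx_1,0).
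\]
All the terms have the same norm in $L^2(\R;V')$, so $f$ is translation bounded and not weakly normal. It is strongly $\alpha$-normal for $\alpha=1+\beta/2<3$, since $e_Q[f]=0$. The maximal amplitude of the $n$th mode of $z_f$ is comparable to $\lambda_n^{-|1-\beta/2|}$, so (S) holds if and only if $\beta\ne2$.
\end{remark}

\section{Truncated energy inequality}\label{s:trunc}

Fix $\alpha<3$ and set
\[
\theta=\min\Big\{\frac{3-\alpha}2,\frac14\Big\},\qquad k_q=\lambda_q^{1-\theta}.
\]
Let $T_q$ be the nearest point projection of $\R^3$ onto the ball $\{|v|\le k_q\}$, and let
\[
\Psi_q(v)=|v|^2-(|v|-k_q)_+^2\ge0 .
\]
Then $T_q$ is $1$-Lipschitz, $|v-T_q(v)|=(|v|-k_q)_+$, and $\nabla\Psi_q=2T_q$. For $u\in H$ and $Q\ge0$ define
\[
\Nc_Q(u)=\sum_{q>Q}\|u_q-T_q(u_q)\|_2^2 .
\]
The first lemma shows that, up to a small error, only the excess of the force can feed this part of the energy.

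\begin{lemma}\label{l:key}
Let $u$ be a Leray-Hopf solution with a force $g\in L^2_\loc(\R;V')$, let $t_0$ be a good time, and let $t\ge t_0$. Put $D=\int_{t_0}^t\|\nabla u\|_2^2\,d\tau$. Then for every $Q\ge0$,
\begin{multline}\label{key}
\sum_{q\le Q}\|u_q(t)\|_2^2+\Nc_Q(u(t))\\
\le\|u(t_0)\|_2^2+2\sum_{q\le Q}\int_{t_0}^t\big((g_q,u_q)-\nu\|\nabla u_q\|_2^2\big)\,d\tau+\Rc_Q,
\end{multline}
where
\[
\Rc_Q=C\lambda_Q^{-\theta}D+C\Big(D\int_{I_Q}e_Q[g]\,d\tau\Big)^{1/2}
\]
and $I_Q\subset[t_0,t]$ is a set of measure at most $C\lambda_Q^{-1/2}D$. The constant $C$ depends only on $\alpha$ and $\varphi$. The same holds for $z_g$, $g\in\Sigma$, in place of $u$.
\end{lemma}

\begin{proof}
The function $u_q$ is a trigonometric polynomial with absolutely continuous coefficients. For a.e.\ time it satisfies
\begin{equation}\label{shell}
\partial_tu_q+u\cdot\nabla u_q-\nu\Delta u_q=g_q+r_q,
\end{equation}
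where
\[
r_q=\big[u\cdot\nabla u_q-\Delta_q(u\cdot\nabla u)\big]+\nabla\Delta^{-1}\Delta_q\operatorname{tr}\big((\nabla u)^2\big).
\]
If $K_q$ is the kernel of $\Delta_q$ on $\R^3$, the bracket equals
\[
\int_{\R^3}K_q(y)\,\big(u(x)-u(x-y)\big)\cdot\nabla u(x-y)\,dy .
\]
We have $\|u-u(\cdot-y)\|_2\le|y|\,\|\nabla u\|_2$ and $\int|y||K_q(y)|\,dy\le C\lambda_q^{-1}$. The operator $\nabla\Delta^{-1}\Delta_q$ has norm at most $C\lambda_q^{-1}$ on $L^1$. Therefore
\begin{equation}\label{rq}
\|r_q\|_1\le C\lambda_q^{-1}\|\nabla u\|_2^2 .
\end{equation}

Multiply \eqref{shell} by $T_q(u_q)$ and integrate over $\Omega$. The transport term gives $\frac12\int u\cdot\nabla[\Psi_q(u_q)]\,dx=0$. Since $T_q$ is $1$-Lipschitz, $\int\nabla u_q:\nabla[T_q(u_q)]\,dx\le\|\nabla u_q\|_2^2$. Using \eqref{rq} and $|T_q|\le k_q$, we obtain
\begin{multline}\label{shellwork}
(g_q,u_q)-\nu\|\nabla u_q\|_2^2\\
\le\frac12\frac d{dt}\int_\Omega\Psi_q(u_q)\,dx+C\lambda_q^{-\theta}\|\nabla u\|_2^2+\int_\Omega|g_q|\,(|u_q|-k_q)_+\,dx .
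\end{multline}
In the last integral we use $|g_q|\le\lambda_q^\alpha+(|g_q|-\lambda_q^\alpha)_+$. The first part contributes at most
\[
\lambda_q^\alpha k_q^{-1}\|u_q\|_2^2\le4\lambda_q^{\alpha-3+\theta}\|\nabla u_q\|_2^2\le4\lambda_q^{-\theta}\|\nabla u\|_2^2 .
\]
For the second part, the Cauchy-Schwarz inequality gives
\[
\sum_{q>Q}\int_\Omega(|g_q|-\lambda_q^\alpha)_+(|u_q|-k_q)_+\,dx\le2\,\mathbf 1_{I_Q}\,e_Q[g]^{1/2}\|\nabla u\|_2,
\]
where $I_Q$ is the set of times in $[t_0,t]$ at which $\|u_q\|_\infty>k_q$ for some $q>Q$. Since $\|u_q\|_\infty\le C\lambda_q^{1/2}\|\nabla u\|_2$ and $k_q\ge\lambda_q^{3/4}$, we have $\|\nabla u\|_2\ge c\lambda_Q^{1/4}$ on $I_Q$. This gives the bound on its measure.

Now integrate \eqref{shellwork} in time, sum over $q>Q$, and discard the nonpositive terms at $t_0$:
\[
2\sum_{q>Q}\int_{t_0}^t\big((g_q,u_q)-\nu\|\nabla u_q\|_2^2\big)\,d\tau
\le\sum_{q>Q}\|u_q(t)\|_2^2-\Nc_Q(u(t))+\Rc_Q .
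\]
Inserting this in \eqref{EI} proves \eqref{key}. For $z_g$ the transport term and $r_q$ are absent, and the rest is unchanged.
\end{proof}

Below the truncation level the velocity follows the Stokes flow, whatever the force is.

\begin{lemma}\label{l:stokes}
Let $u\in\Dc([t-1,\infty))$ have the force $g\in\Sigma$, and let $w=u-z_g$. Then
\[
\sum_{q>Q}\|w_q(t)\|_2^2\le3\Nc_Q(u(t))+3\Nc_Q(z_g(t))+C\lambda_Q^{-\theta},
\]
with $C$ independent of $u$, $g$, $t$, and $Q$.
\end{lemma}

\begin{proof}
We have $\partial_tw+\nu Aw=-P\dv(u\otimes u)$. Duhamel's formula and \eqref{bound} give
\[
\|w_q(t)\|_1\le Ce^{-c\lambda_q^2}\|w(t-1)\|_2+C\int_{t-1}^t\lambda_qe^{-c\lambda_q^2(t-\tau)}\|u(\tau)\|_2^2\,d\tau\le C\lambda_q^{-1}.
\]
Write $z=z_g$. The field $T_q(u_q)-T_q(z_q)$ is bounded pointwise both by $2k_q$ and by $|w_q|$. So at time $t$,
\[
\|T_q(u_q)-T_q(z_q)\|_2^2\le2k_q\|w_q\|_1\le C\lambda_q^{-\theta}.
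\]
It remains to write
\[
w_q=[u_q-T_q(u_q)]-[z_q-T_q(z_q)]+[T_q(u_q)-T_q(z_q)]
\]
and to sum over $q>Q$.
\end{proof}

\section{Uniform global attractor}\label{s:attr}

We begin with the structure of the weak attractor.

\begin{theorem}\label{t:LH}
Let $f$ be strongly $\alpha$-normal for some $\alpha<3$. Then every complete trajectory of $\bar\Dc$ is a Leray-Hopf solution with a force in $\Sigma_{\mathrm w}$. Thus $\Aw$ and $\mathfrak A$ consist of values and restrictions of complete bounded Leray-Hopf solutions.
\end{theorem}

\begin{proof}
Let $u^n\to u$ and $g^n\to g$ be as in Lemma \ref{l:comp}. Almost every $t_0$ is good for all $u^n$ with $T_n<t_0$ and satisfies $u^n(t_0)\to u(t_0)$ strongly. Fix such a $t_0$ and any $t>t_0$, and apply Lemma \ref{l:key} to $u^n$. By \eqref{bound}, $D$ is bounded uniformly in $n$, so the measure of $I_Q$ tends to zero uniformly in $n$. Covering $[t_0,t]$ by unit intervals and using strong $\alpha$-normality, we get $\Rc_Q\le\epsilon_Q$, where $\epsilon_Q\to0$ and $\epsilon_Q$ does not depend on $n$.

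Drop the term $\Nc_Q\ge0$ in \eqref{key}. For each $q$, we have $u^n_q\to u_q$ in $C([t_0,t];V)$ and $g^n_q\to g_q$ weakly in $L^2(t_0,t;H)$. Hence
\[
\sum_{q\le Q}\|u_q(t)\|_2^2\le\|u(t_0)\|_2^2+2\sum_{q\le Q}\int_{t_0}^t\big((g_q,u_q)-\nu\|\nabla u_q\|_2^2\big)\,d\tau+\epsilon_Q .
\]
Letting $Q\to\infty$ gives \eqref{EI}.
\end{proof}

The proof applies equally to limits on a half-line, so for these forces it answers the question in \cite[Remark 5.5]{CL14}. Now we turn to the main result.

\begin{theorem}\label{t:main}
Let $f$ be $\alpha$-normal for some $\alpha<3$. Then
\begin{itemize}
\item[1.] (C) holds if and only if $\{u^n(0)-z_{g^n}(0)\}$ is precompact in $H$ for every long-time sequence.
\item[2.] $\Aw$ is a strongly compact strong attractor if and only if (C) and (S) hold.
\item[3.] If (C) and (S) hold, the trajectory attractor $\mathfrak A$ is compact in $C([0,\infty);H)$ and uniformly attracts $\Dc([0,\infty))$ in $L^\infty_\loc((0,\infty);H)$.
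\end{itemize}
\end{theorem}

\begin{proof}
Assume (C). Take a long-time sequence and pass to the subsequence in Lemma \ref{l:comp}. Let $\epsilon>0$. By $\alpha$-normality and \eqref{bound}, there are $Q_0$ and $\delta\in(0,1)$ such that the remainder in Lemma \ref{l:key} for $u^n$ satisfies $\Rc_Q\le\epsilon$ whenever $Q\ge Q_0$, $t=0$, and $t_0\in(-\delta,0)$. The sum on the right of \eqref{key} is at most $C_Q|t_0|^{1/2}$, uniformly in $n$. So for a.e.\ $t_0\in(-\delta,0)$,
\[
\sum_{q\le Q}\|u_q(0)\|_2^2+\limsup_{n\to\infty}\Nc_Q(u^n(0))\le\|u(t_0)\|_2^2+C_Q|t_0|^{1/2}+\epsilon .
\]
Let $t_0\to0$ and use the strong continuity of $u$. We get
\[
\limsup_{n\to\infty}\Nc_Q(u^n(0))\le\sum_{q>Q}\|u_q(0)\|_2^2+\epsilon,\qquad Q\ge Q_0 .
\]
Thus $\limsup_n\Nc_Q(u^n(0))\to0$ as $Q\to\infty$. Since $z_g$ is strongly continuous, the same argument gives this for $z_{g^n}(0)$. By Lemma \ref{l:stokes}, the functions $w^n=u^n-z_{g^n}$ satisfy
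\[
\lim_{Q\to\infty}\limsup_{n\to\infty}\sum_{q>Q}\|w^n_q(0)\|_2^2=0 .
\]
Hence the weakly convergent sequence $w^n(0)$ converges strongly.

Conversely, assume the precompactness in 1. Let $u$ be a complete trajectory of $\bar\Dc$, represented as in Lemma \ref{l:comp}, and let $w=u-z_g$. Bounded time shifts of a long-time sequence form a long-time sequence, so $w^n(t)\to w(t)$ strongly for every $t$. If $t_j\to t$, choose $n_j\to\infty$ with $\|w^{n_j}(t_j)-w(t_j)\|_2\to0$. Then $\{w(t_j)\}$ is precompact, and the weak continuity of $w$ implies $w(t_j)\to w(t)$ strongly. So $u=w+z_g$ is strongly continuous, and 1 is proved.

Suppose that (C) and (S) hold. The points $z_{g^n}(0)$ lie in the range of $z_f$, so $\Dc$ is asymptotically compact by 1. Theorem \ref{t:known} now gives 3 and the sufficiency in 2.

Finally, let $\Aw$ be a strongly compact strong attractor. Complete trajectories of $\bar\Dc$ are weakly continuous with values in $\Aw$, so (C) holds. Given $h_n\in\R$, let $u^n$ be a Leray-Hopf solution with the force $g^n=f(\cdot+h_n)$ that starts from zero at the good time $-n$. This is a long-time sequence. Both $\{u^n(0)\}$ and, by 1, $\{u^n(0)-z_f(h_n)\}$ are precompact. Hence so is $\{z_f(h_n)\}$, which is (S).
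\end{proof}

Combining this with Lemma \ref{l:classes}, we arrive at the following.

\begin{corollary}\label{c:sob}
For a weakly normal force, $\Aw$ is a strongly compact strong attractor if and only if (C) holds. More generally, \eqref{criterion} holds for every translation bounded sum of a weakly normal force and a force in $L^p_\bb(\R;W^{-s,p})$, where $2\le p\le\infty$ and $s<3-4/p$.
\end{corollary}

\section{Optimality of the exponents}\label{s:opt}

\subsection{Pulses in thin tubes}
Let
\[
\Qc=\{(y,\zeta,\tau)\in\R^2\times\R\times\R:\ |y|<1,\ |\zeta|<1,\ 0<\tau<1\},
\]
and let $\nabla_y^\perp=(-\partial_2,\partial_1)$. A \emph{profile} is a field $U=(v,\vartheta)$ of the form
\[
v=\nabla_y^\perp\phi,\quad\vartheta=\dv_yW,\qquad\phi\in C_c^\infty(\Qc),\quad W\in C_c^\infty(\Qc;\R^2).
\]
We associate with it the field
\[
F=\partial_\tau U-\nu\Delta_yU+(v\cdot\nabla_y)U,
\]
which is the $y$-divergence of a matrix field in $C_c^\infty(\Qc)$.

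Let $N\ge2$ be an integer and $\kappa\ge N^4$. For $G\in C_c^\infty(\Qc)$ put
\[
\widetilde G(x,t)=G\big(\kappa x_1,\kappa x_2,N^4x_3,\kappa^2(t-N^2)\big),\qquad x\in(-\pi,\pi)^3 .
\]
This function is supported in $\Omega_N\times[N^2,N^2+\kappa^{-2}]$, where $\Omega_N$ is a tube of volume $|\Omega_N|=2\pi\kappa^{-2}N^{-4}$. The pulse with the profile $U$ is
\[
u^{(N)}=\kappa\widetilde U-N^4\big(\widetilde{\partial_\zeta W},0\big).
\]
It is smooth, divergence-free, and has zero mean. Below, $C_N$ denotes constants that depend on $N$ and on the profile but not on $\kappa$. We write $O_N(\kappa^2)$ for a field supported in the above set and bounded by $C_N\kappa^2$. The pulse solves \eqref{NSE} with the force
\begin{equation}\label{pulseforce}
f^{(N)}=P\big(\kappa^3\widetilde F+O_N(\kappa^2)\big).
\end{equation}
Moreover, with $\tau=\kappa^2(t-N^2)$,
\begin{equation}\label{pulsesize}
\Big|\,\|u^{(N)}(t)\|_2-N^{-2}\|U(\cdot,\cdot,\tau)\|_{L^2}\Big|\le\frac{C_N}\kappa,
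\qquad\int_\R\|\nabla u^{(N)}\|_\infty\,dt\le C_N .
\end{equation}

We need two bounds in $L^2(\R;V')$. The embedding $V\subset L^6$ gives
\begin{equation}\label{rem}
\|P\,O_N(\kappa^2)\|_{L^2(\R;V')}\le C_N\kappa^{-2/3}.
\end{equation}
Next, suppose that $|\int G\cdot\xi\,dy|\le M\|\nabla_y\xi\|_{L^2(\{|y|<1\})}$ for all $\zeta$, $\tau$, and all smooth $\xi(y)$. Applying this on each horizontal slice of the tube, we get $\|P\kappa^3\widetilde G(t)\|_{V'}\le C\kappa MN^{-2}$. Therefore
\begin{equation}\label{slice}
\|P\kappa^3\widetilde G\|_{L^2(\R;V')}\le CMN^{-2}.
\end{equation}

Given a profile and a number $\kappa=\kappa_N$ for each $N\ge2$, define
\begin{equation}\label{sum}
\bar u=\sum_{N\ge2}u^{(N)},\qquad f=\sum_{N\ge2}f^{(N)} .
\end{equation}
The pulses have disjoint supports in time, so $\bar u$ is a smooth solution with the smooth force $f$. The next lemma controls all the other Leray-Hopf solutions.

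\begin{lemma}\label{l:track}
For every sequence of profiles there are numbers $\kappa_N^*$ with the following property. If $\kappa_N\ge\kappa_N^*$ for all $N$, and the force $f$ in \eqref{sum} is translation bounded, then
\begin{itemize}
\item[1.] $\|u^n(0)-\bar u(h_n)\|_2\to0$ for every long-time sequence $u^n$ with forces $f(\cdot+h_n)$.
\item[2.] The complete trajectories of $\bar\Dc$ are $0$ and the time translates of $\bar u$. In particular, (C) holds and $\Aw=\bar u(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two classical facts (see, e.g., \cite{RRS16}). First, let $u$ be a Leray-Hopf solution with the force $f$, let $t_0$ be a good time, and let $a$ be a smooth solution with the force $f+d$. The weak-strong uniqueness argument gives
\begin{equation}\label{ws}
\|u(t)-a(t)\|_2^2\le\Big(\|u(t_0)-a(t_0)\|_2^2+\frac1\nu\int_{t_0}^t\|d\|_{V'}^2\Big)\exp\Big(2\int_{t_0}^t\|\nabla a\|_\infty\Big).
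\end{equation}
Second, as long as the force vanishes, Leray-Hopf solutions in $X$ decay in $H$ at a uniform exponential rate. After a time depending only on $X$ and $\nu$ they are strong solutions with $\|\nabla u\|_2\le1$.

Suppose that $N^2$ is a good time for $u$ and $\|\nabla u(N^2)\|_2\le1$. Let $b$ be the projection of $u(N^2)$ to the frequencies $|\xi|\le J$, so that $\|u(N^2)-b\|_2\le1/J$. On $[N^2,N^2+2\kappa^{-2}]$ we apply \eqref{ws} with $a=\bar u+b$. Here
\[
d=\nu Ab+B(b,b)+B(b,\bar u)+B(\bar u,b),
\]
and by \eqref{pulsesize},
\[
\|d\|_{V'}\le\nu+\|b\|_\infty\big(\|b\|_2+2\|\bar u\|_2\big)\le C_{N,J}.
\]
Hence, on this interval,
\[
\|u-\bar u-b\|_2^2\le\big(J^{-2}+C_{N,J}\kappa^{-2}\big)\exp\big(2C_N+C_J\kappa^{-2}\big).
\]
Choose first $J$ and then $\kappa_N^*\ge N^4$ so that this is at most $N^{-2}$ for all $\kappa\ge\kappa_N^*$. These choices do not involve $X$. Since $\bar u$ and $f$ vanish on $[N^2+\kappa^{-2},(N+1)^2]$, the energy inequality then gives
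\begin{equation}\label{onepulse}
\|u(t)-\bar u(t)\|_2\le\|u(N^2)\|_2+1/N,\qquad N^2\le t\le(N+1)^2 .
\end{equation}

To prove 1, let $\hat u^n=u^n(\cdot-h_n)$, which is a solution with the force $f$. Passing to subsequences, we need to consider three cases.

(i) The sequence $h_n$ is bounded above. Since $f=0$ for $t\le0$, there are good times $t_n\in[\min\{h_n,0\}-1,\min\{h_n,0\}]$ with $\|\hat u^n(t_n)\|_2\to0$. Apply \eqref{ws} with $a=\bar u$ on $[t_n,h_n]$.

In the remaining cases $h_n\to\infty$, and we define $N_n$ by $N_n^2\le h_n<(N_n+1)^2$.

(ii) $h_n-N_n^2\to\infty$. Then $\bar u(h_n)=0$ for large $n$, and $\hat u^n(h_n)\to0$ by the decay of unforced solutions.

(iii) $h_n-N_n^2$ is bounded. Then $\hat u^n$ is unforced on an interval that ends at $N_n^2$ and whose length tends to infinity. So $\|\hat u^n(N_n^2)\|_2\to0$. For large $n$ we also have $\|\nabla\hat u^n(N_n^2)\|_2\le1$, and $\hat u^n$ is strongly continuous from the left at $N_n^2$. The latter makes $N_n^2$ a good time, and \eqref{onepulse} applies.

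This proves 1. By 1 and Lemma \ref{l:comp}, a complete trajectory $u$ of $\bar\Dc$ is a pointwise weak limit of translates $\bar u(\cdot+h_n)$. If $h_n$ has a bounded subsequence, then $u$ is a translate of $\bar u$. Otherwise $\bar u(\cdot+h_n)\to0$ in $L^2_\loc(\R;H)$, because $\bar u$ stays in $X$ and the lengths of the pulses tend to zero. Then $u=0$. Conversely, the translates of $\bar u$ and their limit $0$ are complete trajectories of $\bar\Dc$.
\end{proof}

\subsection{The endpoint $\alpha=3$}

\begin{theorem}\label{t:counter}
There is a smooth translation bounded force $f=f^\flat+f^\sharp$ such that
\begin{itemize}
\item[1.] $f^\flat\in L^2(\R;V')$, and $\|\Delta_qf^\sharp(t)\|_\infty\le\lambda_q^3$ for all $q$ and $t$. In particular, $f^\flat$ is normal and $f$ is strongly $3$-normal.
\item[2.] $f^\sharp\in L^p_\bb(\R;W^{-s,p})$ with $s=3-4/p$, for every $2\le p\le\infty$.
\item[3.] All complete trajectories of $\bar\Dc$ are smooth, and $\|z_f(t)\|_2\to0$ as $|t|\to\infty$. In particular, (C) and (S) hold.
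\item[4.] $\Aw$ is not strongly compact.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $0\ne\psi\in C_c^\infty(\Qc)$ and put $\eta=\nu\Delta_y\psi-\partial_\tau\psi$. Fix a cutoff $\rho=\rho_1(|y|)\rho_2(\zeta,\tau)\in C_c^\infty(\Qc)$ that equals $1$ near the support of $\psi$, with $\rho_1=1$ near $0$. Let $K\ge1$ be a constant to be chosen, and let $\mu=KN$. The $N$th profile is defined by
\[
\phi=K^{-1}\rho\,(\sin\mu y_1-\sin\mu y_2),\qquad W=\big(N^2\psi,\ 2K^{-1}\eta\sin\mu y_2\big).
\]
Thus
\begin{align*}
v&=N\rho\,(\cos\mu y_2,\cos\mu y_1)+K^{-1}(\sin\mu y_1-\sin\mu y_2)\nabla_y^\perp\rho,\\
\vartheta&=N^2\partial_1\psi+2N\eta\cos\mu y_2+2K^{-1}\partial_2\eta\,\sin\mu y_2 .
\end{align*}

Expand $F$ in the exponentials $e^{i\mu m\cdot y}$, $m\in\mathbb Z^2$, $|m|\le2$. The terms with $m=0$ in $v\otimes v$ and in $\vartheta v$ are
\[
\tfrac12N^2\rho^2\,\mathrm{Id}+K^{-2}\nabla_y^\perp\rho\otimes\nabla_y^\perp\rho
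\qquad\text{and}\qquad(N^2\eta,0).
\]
Since $\rho$ is radial in $y$, the divergence of the first one is $\nabla_y\Pi$, where
\[
\Pi=\tfrac12N^2\rho^2+K^{-2}\rho_2^2\int_{|y|}^\infty\rho_1'(r)^2\,\frac{dr}r\in C_c^\infty(\Qc).
\]
The term with $m=0$ in the third component of $F$ is $N^2\partial_1(\partial_\tau\psi-\nu\Delta_y\psi+\eta)=0$. For $m\ne0$, the coefficients of $\partial_\tau U$, $\Delta_yU$, and $(v\cdot\nabla_y)U$ are of order $N$, $N\mu^2$, and $N^2\mu$ respectively, together with all their derivatives. As $N\mu^2=\mu^3/K$, we obtain
\[
F=(\nabla_y\Pi,0)+\frac{\mu^3}K\sum_{0<|m|\le2}a_me^{i\mu m\cdot y}.
\]
Here $a_{-m}=\overline{a_m}$, and the $a_m\in C_c^\infty(\Qc)$ are bounded in every $C^j$, uniformly in $N$ and $K$. Define
\[
F^\sharp=\frac1{K\mu}\sum_{0<|m|\le2}|m|^{-8}(m\cdot\nabla_y)^4\big(a_me^{i\mu m\cdot y}\big),
\qquad F^\flat=F-(\nabla_y\Pi,0)-F^\sharp,
\]
and
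\[
f^{\sharp,N}=P\kappa^3\widetilde{F^\sharp},\qquad f^{\flat,N}=f^{(N)}-f^{\sharp,N}.
\]
Let $f^\sharp$ and $f^\flat$ be their sums over $N$.

Put $\Lambda=\mu\kappa$. The field $\kappa^3\widetilde{F^\sharp}$ is $(K\Lambda)^{-1}$ times a finite sum of fourth derivatives of functions that are supported in $\Omega_N$ and whose $j$th derivatives are bounded by $C_j\Lambda^j$. Using $j=0$ and $j=5$, we find
\begin{equation}\label{sharp}
\|\Delta_qf^{\sharp,N}(t)\|_p\le\frac{C_*}K\,\Lambda^3\,|\Omega_N|^{1/p}\min\Big\{\Big(\frac{\lambda_q}\Lambda\Big)^4,\frac\Lambda{\lambda_q}\Big\},
\qquad2\le p\le\infty,
\end{equation}
where $C_*\ge1$ does not depend on $N$, $K$, or $\kappa$. We now fix $K=C_*$. The case $p=\infty$ gives $\|\Delta_qf^\sharp\|_\infty\le\lambda_q^3$. Summation of \eqref{sharp} gives
\begin{equation}\label{besov}
\sum_q\lambda_q^{-s}\sup_t\|\Delta_qf^{\sharp,N}(t)\|_p\le C\Lambda^{3-s}|\Omega_N|^{1/p},\qquad1\le s\le3 .
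\end{equation}
Since $\kappa^{-2}|\Omega_N|=2\pi K^4\Lambda^{-4}$, it follows that
\[
\|f^{\sharp,N}\|_{L^p(\R;W^{-s,p})}\le C\Lambda^{3-s-4/p}.
\]
This proves 2. The case $p=2$ shows that $f^\sharp$ is translation bounded.

The leading terms cancel in $F^\flat$. So it is a sum of the exponentials $e^{i\mu m\cdot y}$, $m\ne0$, with coefficients of order $\mu^2$ in $C^1$, compactly supported in $\Qc$. It has zero mean in $y$, because $F$, $\nabla_y\Pi$, and $F^\sharp$ do. Let $\bar\xi$ be the mean of a smooth field $\xi(y)$ over the unit disc. One integration by parts and the Poincar\'e inequality give
\[
\Big|\int F^\flat\cdot\xi\,dy\Big|=\Big|\int F^\flat\cdot(\xi-\bar\xi)\,dy\Big|\le C\mu\|\nabla_y\xi\|_{L^2(\{|y|<1\})}.
\]
Also, $\kappa^3(\widetilde{\nabla_y\Pi},0)=\nabla(\kappa^2\widetilde\Pi)+O_N(\kappa^2)$. By \eqref{pulseforce}, \eqref{rem}, and \eqref{slice},
\[
\|f^{\flat,N}\|_{L^2(\R;V')}\le C/N+C_N\kappa^{-2/3}.
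\]
Choose $\kappa_N\ge\kappa_N^*$ so that the last term and the error in \eqref{pulsesize} are at most $1/N$. Then $f^\flat\in L^2(\R;V')$, and $f$ is translation bounded. For $\alpha=3$ we have $e_Q[f]\le C\|f^\flat\|_{V'}^2\in L^1(\R)$, which completes the proof of 1.

By the energy estimate, the Stokes solution generated by $f^{\flat,N}$ is bounded by $C/N$ in $H$. By \eqref{besov} with $p=s=2$, the one generated by $f^{\sharp,N}$ is bounded by
\[
C\sum_q\lambda_q^{-2}\sup_t\|\Delta_qf^{\sharp,N}(t)\|_2\le C\Lambda|\Omega_N|^{1/2}\le C/N .
\]
Both vanish before the pulse and decay exponentially after it. Hence
\[
\|z_f(t)\|_2\le C\sum_{N^2\le t}N^{-1}e^{-\nu(t-N^2)},
\]
which tends to zero as $|t|\to\infty$. Together with Lemma \ref{l:track} this proves 3.

Finally, choose $\tau_0$ with $\partial_1\psi(\cdot,\cdot,\tau_0)\not\equiv0$. By \eqref{pulsesize}, the points $\bar u(N^2+\tau_0\kappa_N^{-2})\in\Aw$ have norms converging to $\|\partial_1\psi(\cdot,\cdot,\tau_0)\|_{L^2}>0$. They converge weakly to zero, since $|\Omega_N|\to0$. This proves 4.
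\end{proof}

Theorem \ref{t:main}, Corollary \ref{c:sob}, and Theorem \ref{t:counter} determine the range of validity of the criterion on both scales.

\begin{corollary}
The equivalence \eqref{criterion} holds for all $\alpha$-normal forces if and only if $\alpha<3$. For $2\le p\le\infty$, it holds for all translation bounded sums of a normal force and a force in $L^p_\bb(\R;W^{-s,p})$ if and only if $s<3-4/p$.
\end{corollary}

\subsection{Above the endpoint}
For $\alpha>3$ the other implication in \eqref{criterion} fails as well.

\begin{theorem}\label{t:counter2}
There is a smooth force $f$, strongly $\alpha$-normal for every $\alpha>3$, such that $\Aw$ is a strongly compact strong attractor but (S) fails.
\end{theorem}

\begin{proof}
Take $\phi_0\in C_c^\infty(\Qc)$ equal to $y_1+y_2^3$ on a nonempty open set. Put $v_0=\nabla_y^\perp\phi_0$ and $\chi=v_0\cdot\nabla_y\Delta_y\phi_0$, so that $\chi\not\equiv0$. The $N$th profile is $U=(Nv_0,0)$. Then
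\[
F=N^2(v_0\cdot\nabla_yv_0,0)+O(N),
\]
and $F$ is the $y$-divergence of a field in $C_c^\infty(\Qc)$ bounded by $CN^2$. Below, $\kappa_N$ is taken sufficiently large in terms of $N$. By \eqref{rem} and \eqref{slice}, $f$ is translation bounded. By \eqref{pulsesize}, $\|u^{(N)}\|_2\le C/N$, so $\bar u(\R)$ is precompact. Lemma \ref{l:track} shows that $\Dc$ is asymptotically compact.

The kernel of $\Delta_qP\dv$ on $\Omega$ is bounded by $C\lambda_q^4(1+\lambda_q|x|)^{-4}$. Integrating it over the tube, we get
\[
\|\Delta_qP\kappa^3\widetilde F\|_\infty\le C_0N^2\lambda_q^3,
\]
with $C_0\ge1$ independent of $N$ and $\kappa$. If $\alpha\ge3+1/N$, this is at most $\lambda_q^\alpha$ when $\lambda_q\ge(C_0N^2)^N$. The remaining shells and the remainder in \eqref{pulseforce} contribute at most $C_N\kappa^{-4/3}\le N^{-2}$ to $\int_\R e_0[f^{(N)}]\,dt$. Hence $e_0[f]\in L^1(\R)$ for every $\alpha>3$, and $f$ is strongly $\alpha$-normal.

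Test the equation for $z_f$ with the divergence-free field $\xi=\kappa N^2(\widetilde{\nabla_y^\perp\chi},0)$. It satisfies $\int_\R\|\partial_t\xi+\nu\Delta\xi\|_2\,dt\le C$. The planar curl of $v_0\cdot\nabla_yv_0$ is $\chi$, and therefore
\[
\int_\R(z_f,\partial_t\xi+\nu\Delta\xi)\,dt=-\int_\R\langle f,\xi\rangle\,dt=\int_\Qc\chi^2+O(1/N)+O(C_N/\kappa).
\]
Thus $\sup_t\|z_f(t)\|_{L^2(\Omega_N)}\ge c>0$ for all large $N$. Since $|\Omega_N|\to0$, the range of $z_f$ is not precompact in $H$.
\end{proof}

\section{Open problems}\label{s:OP}

Condition (C) is necessary for a strongly compact attractor, and we have not addressed the question of when it holds. Two further questions are left open by our method. The set $I_Q$ in Lemma \ref{l:key} has small measure but need not be an interval, so Theorem \ref{t:LH} does not cover all normal forces.

\begin{open}
If $f$ is normal, is every complete trajectory of $\bar\Dc$ a Leray-Hopf solution?
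\end{open}

Condition (S) is necessary for a strongly compact strong attractor when $\alpha<3$, and by Theorem \ref{t:counter2} it is not necessary when $\alpha>3$.

\begin{open}
Is (S) necessary for $3$-normal forces?
\end{open}

\end{document}
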